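\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{instance}[theorem]{Instance}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\APPL}{\ensuremath{\mathrm{APPL}}}
\newcommand{\APPLw}{\ensuremath{\mathrm{APPL}^{w}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}[3]{\langle #1\rangle\; #2\;\langle #3\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\bsem}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\fix}[1]{\mathsf{fix}(#1)}
\newcommand{\core}{\operatorname{core}}
\newcommand{\lfp}{\operatorname{lfp}}
\newcommand{\nx}{\operatorname{next}}
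\newcommand{\pin}{\mathit{in}}
\newcommand{\pout}{\mathit{out}}
\newcommand{\Refute}{\mathsf{Refute}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Verify}{\mathsf{Verify}}
\newcommand{\rl}[3]{\text{(#1)}\ \dfrac{#2}{#3}}
\newcommand{\fin}{\hfill$\lozenge$}

\title{Automating the Program Logic of Abstract Interpretation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Case splitting makes an abstract interpreter more precise without changing its
domain. The logic \APPL{} of Baldan, Bruni, Ranzato and Rigo explains when a
split is sound, and leaves open whether good splits can be found. We show that
one algorithm can compete with all choices of splits at once. The domain is
generated by an arbitrary finite set of constraints, the transfer functions are
arbitrary monotone maps, and $N$ is the number of constraints plus the program
size. We define a hierarchy of abstract semantics whose level
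$\lfloor\log_{3/2}(s+1)\rfloor$ is at least as precise as every derivation with
$s$ splits, whatever widenings and narrowings it uses. This gives proof search in
time $N^{O(\delta+\log s)}$, where $\delta$ is the nesting depth of the program.
We then allow delayed merges, as in trace partitioning, and assertions with $w$
disjuncts. A single sound verifier accepts every triple with such a proof of size
$S$ in time $N^{O(w(d+\log S))}$, where $d$ is the nesting depth of loops alone.
The first exponent, and the second for every fixed $w$, are optimal up to a
constant factor: we prove matching unconditional lower bounds for all verifiers
that use the transfer functions as black boxes.
\end{abstract}

\section{Introduction}\label{sec:intro}

An abstract interpreter~\cite{CC77} loses precision when it identifies executions
that a proof has to tell apart. The usual remedy is to split an abstract state,
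analyse the pieces separately, and merge the results later. Disjunctive
completion~\cite{CC79} never merges. Trace partitioning~\cite{HT98,RM07} and
bounded powerset domains~\cite{SISG06} merge at selected places. Once the domain
is fixed, the success of such an analysis depends on where it splits, on which
conditions, and where it merges. These decisions are taken by heuristics or by
the user. A false alarm therefore does not reveal whether the domain was too weak
or the decisions were wrong.

Baldan, Bruni, Ranzato and Rigo~\cite{BBRR26} recently gave these decisions a
logical form. In their Abstract Program Property Logic (\APPL), an analysis is a
derivation. A case split is an application of a (join) rule, which is sound when
the pieces form a \emph{dense decomposition}. The decompositions in their examples
are supplied by hand, and the first problem they leave open is proof search. They
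ask what a splitting strategy could guarantee, whether a minimal sufficient
decomposition can be characterised, and whether it can be found incrementally.

\paragraph{Research question.}
We study the problem in the following form:
\begin{center}
\emph{Can one analyser succeed whenever some small choice of case splits would succeed?}
\end{center}
Enumerating all choices takes time exponential in the size of the best one. We
want an algorithm whose cost is comparable with that size, for every domain, and
in the presence of loops. In the language of proof complexity, we ask whether
abstract interpretation with case splitting is \emph{automatable}.

\paragraph{The challenges.}
Decision trees and tree-like resolution proofs can be found in quasi-polynomial
time~\cite{EH89,BP96}, because one branch of every split has at most half the
size of the whole. Two obstacles prevent a direct transfer of this argument.

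\smallskip\noindent\emph{Challenge 1: The goals are unknown.}
Every branch of a refutation aims at a contradiction. The branches of a split
inside a program aim at an intermediate assertion or a loop invariant, which has
to be discovered too. Searching for this assertion at each sequential composition
makes the cost exponential in the length of the program.

\smallskip\noindent\emph{Challenge 2: Forced merges hide search problems.}
In \APPL{} the pieces must be merged at the end of the subcommand where they were
created. We show that this alone makes proof search NP-hard, even without loops
(Proposition~\ref{pr:bracket}). A positive result has to identify the parameter
responsible for this hardness.

\paragraph{Our contribution.}
We answer the question positively and determine the cost. Let $N$ be the size of
the program plus the number of constraints that generate the domain. In informal
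statements we omit additive constants from exponents.

\paragraph{Proof search in \APPL.}
We define semantics $\sem{r}_0\supseteq\sem{r}_1\supseteq\cdots$, the first of
which is the ordinary analysis. Level $k$ removes from the precondition every
piece on which level $k-1$ proves the goal, and analyses what remains. The order
of the removals is irrelevant, so none has to be undone. Level
$\lfloor\log_{3/2}(s+1)\rfloor$ dominates every derivation with $s$ splits
(Theorem~\ref{th:dominate}). Hence a derivation can be found in time
$N^{O(\delta+\log s)}$, where $\delta$ measures the nesting of blocks and not the
length of the program.

\paragraph{Beyond the syntax tree.}
Practical analysers keep cases apart across the end of a conditional, and use
disjunctive loop invariants. We capture both in a logic \APPLw{}, whose assertions
are unions of $w$ abstract elements. Our main theorem gives a sound verifier that
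accepts every triple with an \APPLw{} derivation of size $S$ in time
\[
  N^{O(w(d+\log S))},
\]
where $d$ is the nesting depth of loops (Theorem~\ref{th:main}). The verifier is
told nothing about the splits, merges or invariants of the derivation. For bounded
$w$ and $d$, no strategy for choosing them gains more than a quasi-polynomial
advantage over it.

\paragraph{Summary.}
Our results are the following.
\begin{itemize}
\item A canonical hierarchy of semantics determines the least number of splits in
  an \APPL{} derivation up to a quasi-polynomial, for programs of bounded nesting
  depth, and constructs a derivation (\S\ref{sec:search}).
\item One verifier matches all proofs with delayed merges and bounded
  disjunctions. Over intervals and octagons it also finds split points written in
  binary (\S\ref{sec:beyond}).
\item Every black-box verifier needs $N^{\Omega(\log S)}$ queries, and also
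  $N^{\Omega(wd)}$ queries. If either $w$ or $d$ is unbounded, it is NP-hard to
  distinguish invalid triples from triples with small derivations
  (\S\ref{sec:lower}).
\end{itemize}
Complete proofs are in the Appendix.

\section{Illustrative Example}\label{sec:example}

Fix $n\ge2$ and consider intervals with finite bounds in $[-n,n]$. Starting from
$x=y=z=0$, we analyse the loop $\fix{r}$ with body
\[
  r\;\triangleq\;(x<n?);\ x:=x+1;\ y:=x;\ z:=y-x .
\]
The ordinary analysis forgets that $y=x$ and obtains $z\in[1-n,n-1]$. The best
interval invariant is $h\triangleq\{x,y\in[0,n],\ z=0\}$. It can be proved
inductive by separating the $n$ values of $x$ that pass the guard.

\paragraph{Discovering the decomposition.}
Take the precondition $h$ and the goal $z\le0$. We probe each half-space by
running the ordinary analysis on its intersection with $h$. The probe $x\le0$
succeeds, since it fixes $x$. We set this piece aside and continue with
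$h\cap\{x\ge1\}$. Now the probe $x\le1$, which failed before, succeeds. Eventually
only $x=n$ remains, and the guard excludes it. The goal $z\ge0$ is treated in the
same way. Thus level~$1$ finds the invariant $h$ together with a decomposition
that proves it. Level~$2$ would use level~$1$ for its probes, and so on.

\paragraph{A split that \APPL{} cannot use.}
Consider next
\[
  (c:=0+c:=1);\ x:=c;\ y:=1-c;\ z:=x*y
\]
with the goal $z\le0$. A split on $c$ after the choice would prove it. However,
sequential composition associates to the left, so the three assignments do not
form a subcommand, and \APPL{} must merge the pieces too early. The verifier of
\S\ref{sec:beyond} reasons instead about a hypothetical execution that ends with
$z>0$. Assuming that $c\ge1$ after the choice, it reaches a contradiction. It
records that $c\le0$ at that point, and reaches a contradiction again. Such facts
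are attached to program points, and do not have to respect the syntax tree.

\section{Semantic Model}\label{sec:model}

\subsection{Commands and Domains}

Commands are given by $r::=e\mid r;r\mid r+r\mid\fix{r}$, where $e$ ranges over
elementary commands, including $\mathsf{skip}$. Each $e$ denotes a relation $R_e$
on a set $\Sigma$ of states. The other constructs denote composition, union and
reflexive-transitive closure. A triple $\tr{h}{r}{t}$ is \emph{valid} if $r$
relates states in $h$ only to states in $t$. The \emph{loop depth} of $r$ is the
maximal nesting of $\mathsf{fix}$. We identify abstract elements with their
concretisations.

\begin{definition}[Constraint domain]
A \emph{constraint domain} is given by a finite set $G\subseteq\wp(\Sigma)$ of
\emph{constraints}, containing $\varnothing$ and $\Sigma$. Its elements are the
intersections of constraints. They form a lattice $\LL$, whose join is written
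$\sqcup$. Every $e$ has a monotone \emph{transformer}
$e^\sharp:\LL\to\wp(\Sigma)$ with $R_e(h)\subseteq e^\sharp(h)$, and
$\mathsf{skip}^\sharp(h)=h$. A \emph{query} asks whether
$e^\sharp(\bigcap P)\subseteq\bigcup Q$, for given $e$ and $P,Q\subseteq G$. \fin
\end{definition}

For $X\subseteq\Sigma$ put $G(X)\triangleq\{g\in G\mid X\subseteq g\}$ and
$\alpha(X)\triangleq\bigcap G(X)$. Let $N\triangleq|r|+|G|$, where $r$ is the
input command. A query counts as one step. We store $h\in\LL$ as $G(h)$. Then the
lattice operations and $\alpha(e^\sharp(h))$ take time polynomial in $N$, and
chains in $\LL$ have length at most $N$.

\begin{instance}[Templates]\label{in:templates}
Let $\Lambda$ be a finite set of integer linear forms, closed under negation. Take
the constraints $\{\ell\le c\}$ on integer states, with $\ell\in\Lambda$ and
$|c|\le M$. This includes intervals and octagons~\cite{Mine06}. Every finite
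derivation over the unbounded domain lies in $\LL$ for some $M$. The complement of
a constraint is again a template constraint, so a query is one application of a
transfer function followed by an emptiness test. The test is polynomial for
intervals and octagons~\cite{BHZ08}. Here $N$ depends on $M$ in unary. Binary
constants are treated in Corollary~\ref{co:binary}. \fin
\end{instance}

\subsection{Finite Derivations}

\begin{figure}[t]
\small
\begin{gather*}
\rl{basic}{e^\sharp(h)\subseteq t}{\tr{h}{e}{t}}\qquad
\rl{seq}{\tr{h}{r_1}{t'}\quad\tr{t'}{r_2}{t}}{\tr{h}{r_1;r_2}{t}}\qquad
\rl{inv-fix}{\tr{h}{r}{h}}{\tr{h}{\fix{r}}{h}}\\[1ex]
\rl{cons}{h\subseteq h'\quad\tr{h'}{r}{t'}\quad t'\subseteq t}{\tr{h}{r}{t}}\qquad
\rl{choice}{\tr{h}{r_1}{t_1}\quad\tr{h}{r_2}{t_2}\quad t_1\cup t_2\subseteq t}{\tr{h}{r_1+r_2}{t}}\\[1ex]
\rl{join}{h\subseteq\bigcup_i h_i\quad\forall i.\ \tr{h_i}{r}{t_i}\quad\bigcup_i t_i\subseteq t}{\tr{h}{r}{t}}\\[1ex]
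\rl{meet}{h\subseteq\bigcap_i h_i\quad\forall i.\ \tr{h_i}{r}{t_i}\quad\bigcap_i t_i\subseteq t}{\tr{h}{r}{t}}\\[1ex]
\rl{narrow}{\tr{h}{\fix{r}}{t'}\quad\tr{t'}{r}{t''}\quad t'\cap(h\sqcup t'')\subseteq t}{\tr{h}{\fix{r}}{t}}
\end{gather*}
\caption{Finitary \APPL{} over $\LL$. Index sets are finite and may be empty.}
\label{fig:rules}
\end{figure}

Derivations are finite trees built with the rules of Figure~\ref{fig:rules}. Their
\emph{size} is the number of nodes.

\begin{remark}[Relation with the original rules]
Figure~\ref{fig:rules} accounts for all finite derivations of~\cite{BBRR26}, with
the abstractions of single states as basis. For this basis a dense family covers
its join. Conversely, if the $h_i$ cover $h$, then the $h\cap h_i$ are a dense
decomposition of $h$. So density becomes the covering condition of (join).

The conclusions of the original (widen) and (rec-fix) follow from their second
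premises by (cons). Reading $r^*$ as $\fix{r}$ makes (fix-star) trivial. It also
makes (rec-star) an instance of our (narrow), as is the original (narrow) for any
narrowing operator. Conversely, our (narrow) is the original one for the operator
$\cap$, followed by (cons). Finally, (iter) has infinitely many premises. \fin
\end{remark}

\begin{definition}[Split derivation]
A \emph{split} is a pair $(a,a')\in G^2$ with $a\cup a'=\Sigma$. In a \emph{split
derivation}, every (join) has the form
\[
  \rl{split}{\tr{h\cap a}{r}{t}\qquad\tr{h\cap a'}{r}{t}}{\tr{h}{r}{t}}
\]
for some split $(a,a')$. \fin
\end{definition}

Nested applications of (split) give the decompositions that~\cite{BBRR26} generates
in template domains by splitting and refinement. Other covers are treated in
\S\ref{sec:beyond}.

\section{Proof Search in \texorpdfstring{\APPL}{APPL}}\label{sec:search}

\subsection{A Hierarchy of Semantics}

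Each level has two components. The \emph{core} is what remains of the precondition
after the easy pieces have been removed. The \emph{pass} $U_k$ then traverses the
command.

\begin{definition}[Level-$k$ semantics]\label{de:level}
Put $\sem{r}_{-1}h\triangleq\Sigma$. Let $k\ge0$ and $g\in G$. An element
$c\in\LL$ is \emph{$(k,r,g)$-stable} if, for every split $(a,a')$,
\[
  \sem{r}_{k-1}(c\cap a)\subseteq g\quad\Longrightarrow\quad c\subseteq a' .
\]
Let $\core_k(r,g,h)$ be the greatest such element below $h$, and define
\begin{align*}
 \sem{r}_k h&\triangleq\textstyle\bigcap\{g\in G\mid U_k(r)(\core_k(r,g,h))\subseteq g\},\\
 U_k(e)h&\triangleq\sem{e}_{k-1}h\cap\alpha(e^\sharp(h)),\\
 U_k(r_1;r_2)h&\triangleq\sem{r_1;r_2}_{k-1}h\cap\sem{r_2}_k(U_k(r_1)h),\\
 U_k(r_1+r_2)h&\triangleq\sem{r_1+r_2}_{k-1}h\cap(U_k(r_1)h\sqcup U_k(r_2)h).
\end{align*}
For a loop, let $\psi(x)\triangleq h\sqcup\sem{r}_kx$. Then $U_k(\fix{r})h$ is the
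limit of the decreasing sequence $x_0\triangleq\sem{\fix{r}}_{k-1}h\cap\lfp\psi$,
$x_{i+1}\triangleq x_i\cap\psi(x_i)$. \fin
\end{definition}

If a split $(a,a')$ violates the stability of $c$, we may replace $c$ by
$c\cap a'$. Following constraint programming, we call this step \emph{shaving}.

\begin{lemma}[Cores are canonical]\label{le:core}
The maps of Definition~\ref{de:level} are well defined and monotone in $h$. Every
maximal sequence of shaving steps from $h$ ends in $\core_k(r,g,h)$. Moreover,
$\sem{r}_kh\subseteq U_k(r)h\subseteq\sem{r}_{k-1}h$.
\end{lemma}

At level $0$ every element is stable for every $g\ne\Sigma$, so $\sem{\cdot}_0$ is
the ordinary inductive analysis over $\LL$. Observe that the equation for
$r_1;r_2$ shaves again before $r_2$, but not before $r_1$. This asymmetry keeps the
length of the program out of the exponent, which instead contains the
\emph{nesting depth}:
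\begin{align*}
 \delta(e)&\triangleq0, & \delta(r_1;r_2)&\triangleq\max\{\delta(r_1),\delta(r_2)+1\},\\
 \delta(\fix{r})&\triangleq\delta(r)+1, & \delta(r_1+r_2)&\triangleq\max\{\delta(r_1),\delta(r_2)\}.
\end{align*}
With left association, as in~\cite{BBRR26}, a sequence of elementary commands has
$\delta\le1$. Each level of nested conditionals or loops adds at most a constant.

\begin{proposition}[Derivability and cost]\label{pr:cost}
The element $\sem{r}_kh$ and a split derivation of $\tr{h}{r}{\sem{r}_kh}$ can be
computed in time $N^{O(1+k+\delta(r))}$.
\end{proposition}

\subsection{Logarithmic Levels Suffice}

A derivation may split on a prefix of the program, towards an intermediate
assertion that the pass never considers. This is Challenge~1. We resolve it by a
pruning argument. If such a split heads a small subderivation, level $k-1$
reproduces its effect. Otherwise, deleting its larger branch leaves a small
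derivation for the \emph{whole} command, so shaving has already removed the other
piece.

\begin{theorem}[Domination]\label{th:dominate}
If $\tr{h}{r}{t}$ has a split derivation with $s$ splits, and $s+1<(3/2)^{k+1}$,
then $\sem{r}_kh\subseteq t$.
\end{theorem}

Only the splits are counted. The other rules may be used any number of times.
Computing the levels in increasing order gives the following answer to the question
of~\cite{BBRR26}.

\begin{corollary}[Proof search]\label{co:search}
Let $s$ be the least number of splits in a split derivation of $\tr{h}{r}{t}$, and
let $k\ge0$ be least with $\sem{r}_kh\subseteq t$. Then
\[
  (3/2)^k\;\le\;s+1\;\le\;N^{O(1+k+\delta(r))}.
\]
A split derivation can be found, without knowing $s$, in time
$N^{O(1+\delta(r)+\log(s+1))}$.
\end{corollary}

\section{Disjunctions: Beyond the Syntax Tree}\label{sec:beyond}

\subsection{Delayed Merges and Disjunctive Assertions}

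In this section sequential composition is associative. A command is thus a
non-empty list of \emph{items}, each of the form $e$, $r_1+r_2$ or $\fix{r}$.

\begin{definition}[The logic \APPLw]
Let $w\ge1$. An assertion is a list of at most $w$ elements of $\LL$, its
\emph{disjuncts}, and denotes their union. The rules are (seq), (inv-fix), the
rules (join) and (meet) with at most two premises, and
\[
 \rl{basic}{e^\sharp(h)\subseteq B\text{ for all disjuncts $h$ of $A$}}{\tr{A}{e}{B}}
\]
\[
 \rl{branch}{\tr{A}{r_1;r}{B_1}\quad\tr{A}{r_2;r}{B_2}\quad B_1\cup B_2\subseteq B}{\tr{A}{(r_1+r_2);r}{B}}
\]
where the continuation $r$ may be absent. All side conditions are inclusions of
sets. Rule (cons) is (join) with one premise. \fin
\end{definition}

Already for $w=1$, a derivation can split on a value between any two items, and can
postpone the join of a conditional. Any number of cases may be open at once,
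provided that they are merged in last-in, first-out order. For larger $w$, a
powerset analysis that keeps at most $w$ disjuncts yields a derivation of size
$O(|r|)$, whatever its merging heuristic. Loop unrolling is not a rule. It can be
applied to the program beforehand, which changes $N$ but not the loop depth.

\begin{lemma}[Embedding \APPL]\label{le:embed}
Consider an \APPL{} derivation of size $S$ whose (join) nodes have at most
$\max\{w,2\}$ premises. Assume that, as in a standard analysis, the first premise
of each (narrow) is obtained from an (inv-fix) by (cons) and (narrow) steps only.
Then its conclusion has an \APPLw{} derivation of size $O(S)$.
\end{lemma}

\subsection{The Verifier}

The \emph{points} of $r$ are the occurrences of items outside all loop bodies,
together with a final point $\pout$. The first item of $r$ is the point $\pin$. For
an item $p$, let $\nx(p)$ be the following item in its list. If $p$ is last, then
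$\nx(p)$ is $\nx$ of the enclosing choice, or $\pout$ if there is none.

A \emph{run} goes from $\pin$ to $\pout$ and has a state at each point it visits.
From an elementary command or a loop $p$, it moves to $\nx(p)$ according to the
relation of that item. From a choice, it moves to the first item of one branch and
keeps its state. Each point is visited at most once, and the runs give exactly the
relation denoted by $r$.

\begin{definition}[Records and clauses]
A \emph{record} $\rho$ assigns sets $P_p,Q_p\subseteq G$ to each point $p$. We
write $h_p\triangleq\bigcap P_p$. A run \emph{agrees} with $\rho$ if it visits
every $p$ with $P_p\ne\varnothing$, and its state at each visited $p$ lies in
$h_p\setminus\bigcup Q_p$. A point is \emph{reached} if it equals $\nx^j(p)$ for
some $j\ge0$ and some $p$ with $P_p\ne\varnothing$. A \emph{clause} is a set
$C\subseteq G$ with $|C|\le w$. It holds in the states of $\bigcup C$. \fin
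\end{definition}

The procedure $\Refute_k(r,\Gamma,\rho)$ tries to show that no run agrees with
$\rho$, assuming that the clauses in $\Gamma$ hold initially. The procedure
$\Inv_k(u,h)$ computes clauses that hold after $\fix{u}$ from $h$. In both, sets of
a record that are not mentioned are empty.

\medskip\noindent\textbf{Procedure} $\Refute_k(r,\Gamma,\rho)$.
\begin{enumerate}
\item Return true if (C0) holds, or if one of (C1)--(C4) holds at a reached point $p$:
 \begin{itemize}
 \item[(C0)] $C\subseteq Q_{\pin}$ for some $C\in\Gamma$;
 \item[(C1)] $h_p\subseteq\bigcup Q_p$;
 \item[(C2)] $p$ is an elementary command $e$, and $e^\sharp(h_p)\subseteq\bigcup Q_{\nx(p)}$;
 \item[(C3)] $p$ is a choice whose branches start at $p_1,p_2$, and
   $h_p\subseteq\bigcup Q_{p_i}$ for $i=1,2$;
 \item[(C4)] $p$ is $\fix{u}$, and $C\subseteq Q_{\nx(p)}$ for some $C\in\Inv_k(u,h_p)$.
 \end{itemize}
\item If $k=0$, return false.
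\item For each point $p$ and each $g\in G$ in turn, \emph{probe} $g$ at $p$: call
 $\Refute_{k-1}$ on a copy of the current record with $g$ added to $Q_p$. If the
 call returns true, add $g$ to $P_p$ in the current record.
\item Return the result of $\Refute_{k-1}$ on the current record.
\end{enumerate}

\noindent\textbf{Procedure} $\Inv_k(u,h)$. Start with the set $\Gamma$ of all
clauses $C$ such that $h\subseteq\bigcup C$. While
$\Refute_k(u,\Gamma,\{Q_{\pout}=C\})$ is false for some $C\in\Gamma$, delete that
clause. Return $\Gamma$.

\medskip\noindent\textbf{Procedure} $\Verify_{w,k}(h,r,t)$, for $h,t\in\LL$. Accept
if $\Refute_k(r,\varnothing,\{P_{\pin}=G(h),\,Q_{\pout}=\{g\}\})$ is true for every
$g\in G(t)$.

\begin{theorem}[Automating \APPLw]\label{th:main}
Let $r$ have loop depth at most $d$, and put
\[
  \kappa(S,d)\triangleq 6w(\lfloor\log_2S\rfloor+1)+7wd .
\]
\begin{enumerate}
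\item $\Verify_{w,k}(h,r,t)$ terminates in time $N^{O(k+w(d+1))}$.
\item If it accepts, then $\tr{h}{r}{t}$ is valid.
\item If $\tr{h}{r}{t}$ has an \APPLw{} derivation of size $S$, then it accepts for
 all $k\ge\kappa(S,d)$.
\end{enumerate}
Hence trying $k=0,1,2,\dots$ verifies every such triple in time $N^{O(w(1+d+\log S))}$.
\end{theorem}

The idea behind (3) is that a run violating the conclusion of a derivation must
violate some triple whose premises it satisfies. Such a triple can be located by
binary search in the derivation. Each step of the search inspects $O(w)$ abstract
elements, and inspecting one element costs one level, however many constraints it
has. Loops are weighted by the size of their subderivations, so that the search
continues inside a loop body without starting afresh. This is why $d$ and $\log S$
are added and not multiplied.

The theorem also gives a meaning to an alarm. Rejection at level $k$ shows that no
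derivation of size $S$ with $\kappa(S,d)\le k$ exists.

For templates, only the loop invariants need an explicit list of constants. This
list plays the role of the thresholds of a widening.

\begin{corollary}[Binary constants]\label{co:binary}
In Instance~\ref{in:templates} let $M=2^b$, and let $T\subseteq G$ be a given list
containing $\varnothing$ and $\Sigma$. There is a sound verifier that accepts a
triple in time
\[
  (|r|+|\Lambda|+b+|T|)^{O(w(1+d+\log S))}
\]
whenever it has an \APPLw{} derivation of size $S$ in which all disjuncts of loop
invariants are intersections of members of $T$.
\end{corollary}

\section{Lower Bounds}\label{sec:lower}

A \emph{black-box verifier} is a deterministic algorithm that knows $\Sigma$, $G$
and the triple, and learns about the elementary commands only through queries. It
may diverge, but it must accept only valid triples, for every choice of relations
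and transformers. Its computation between queries is unrestricted, and it need not
produce a derivation. Both of our algorithms are of this kind. We say that a
verifier \emph{needs} $q$ queries on an instance if it does not accept it with
fewer. All lower bounds below use the interval domain.

\begin{theorem}[The cost of splits]\label{th:lb-splits}
Let $m\ge2$ and $1\le k\le m/\log_2m$. Every black-box verifier needs $m^k$ queries
on some instance with $N=O(m^2)$ whose command is elementary, and which has a split
derivation with $2^k-1$ splits and size $2^{k+1}-1$.
\end{theorem}

\begin{theorem}[The cost of loops and disjuncts]\label{th:lb-loops}
Consider triples of loop depth $d\ge1$ that are either invalid, or derivable in
\APPLw{} with size $O((wd)^3)$.
\begin{enumerate}
\item For all $w,d$ and $n\ge2$, every black-box verifier needs $n^{wd}$ queries on
 some derivable instance with $N=O(nwd)$.
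\item For explicitly given commands with their best transformers, computable in
 polynomial time, distinguishing the two cases is NP-hard. This holds both for $w=1$
 and for $d=1$. Under the Exponential Time Hypothesis (ETH), it cannot be done in
 time $f(wd)\,N^{o(wd)}$ for any computable $f$.
\item With constants in binary and polynomial-time transformers, distinguishing the
 two cases is NP-hard already for $w=d=1$.
\end{enumerate}
For $w=1$, the hard instances have $\delta=2d+1$, and the derivable ones have split
derivations with $d$ splits.
\end{theorem}

Thus both terms of the exponent are necessary in Corollary~\ref{co:search}, and in
Theorem~\ref{th:main} for each fixed $w$. Part~(3) shows that the list $T$ cannot
be removed from Corollary~\ref{co:binary} unless $\mathrm{P}=\mathrm{NP}$.

It remains to explain why the verifier of \S\ref{sec:beyond} does not return an
\APPL{} derivation. Unless NP has quasi-polynomial algorithms, $\delta$ cannot be
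replaced by the loop depth in Corollary~\ref{co:search}.

\begin{proposition}[The cost of forced merges]\label{pr:bracket}
From a 3-CNF $\varphi$ in $n$ variables one can construct, in polynomial time, a
loop-free triple with the following properties, for the best interval transformers.
If $\varphi$ is satisfiable, the triple has a split derivation with $n$ splits.
Otherwise it has no \APPL{} derivation.
\end{proposition}

\section{Related Work}\label{sec:related}

\paragraph{Case splitting in abstract interpretation.}
The logic, density and the generation of decompositions by splitting are due to
Baldan et al.~\cite{BBRR26}. Trace partitioning~\cite{HT98,RM07} and bounded
disjunctive analyses~\cite{SISG06} come with heuristics for choosing the cases.
D'Silva, Haller, Kroening and Tautschnig~\cite{DHKT12} discover partitions by
conflict-driven learning. Their decisions restrict the abstract state at a program
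point, as our records do. Thakur and Reps~\cite{TR12} extend St\aa lmarck's
method~\cite{SS00} to abstract domains, and its branch-and-merge rule resembles
(split). These are the closest algorithmic predecessors of our procedures. We know
of no earlier bound that compares such an analyser, on programs with loops, with
the best possible choice of splits and merges.

\paragraph{Automatability.}
Solving the smaller branch first goes back to Ehrenfeucht and Haussler~\cite{EH89}
and Beame and Pitassi~\cite{BP96}. Nested probing appears in Lhomme's consistency
techniques~\cite{Lhomme93} and in Kullmann's generalised unit
propagation~\cite{Kullmann99}. Binary search for a faulty inference underlies the
games of Pudl\'ak and Buss~\cite{PB94}. We use all of these ideas. What we add is
the pruning argument for unknown intermediate assertions, and a weighted search
that extends through the inference of nested invariants.

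For tree-like resolution, de Rezende~\cite{dR21} proves that quasi-polynomial time
is necessary under ETH. Carenini and de Rezende~\cite{CdR25} treat tree-like
$k$-DNF resolution, whose upper bound has the same shape as our loop-free one.
Automating general resolution is NP-hard~\cite{AM20}. These results concern finding
propositional proofs. Theorems~\ref{th:lb-splits} and~\ref{th:lb-loops} apply also
to verifiers that output no proof.

\paragraph{Complexity of invariant inference.}
The procedure $\Inv$ is the Houdini algorithm~\cite{FL01}. It uses the familiar
fact that a disjunction of $w$ conjunctions is a conjunction of clauses of width
$w$~\cite{PV88}. Lahiri and Qadeer~\cite{LQ09} and Feldman, Immerman, Sagiv and
Shoham~\cite{FISS20} prove hardness results for invariant inference, the latter
also in a query model. There, a query decides a Hoare triple for the entire loop
body. Our queries concern one elementary command, so the proof of the body has to
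be found as well. Gawlitza and Monniaux~\cite{GM11} use SMT solving to compute
least template invariants with all paths kept apart. Their hardness proof
enumerates assignments with a counter, as ours does in Theorem~\ref{th:lb-loops}.
For unrestricted polyhedra, which our finiteness assumption excludes,
Monniaux~\cite{Monniaux26} recently proved that the existence of a suitable
invariant is undecidable.

\section{Conclusion and Future Work}\label{sec:conclusion}

For bounded loop depth and boundedly many disjuncts per assertion, the choice of
case splits in abstract interpretation can be automated with quasi-polynomial
overhead. No black-box method does better. For bounded nesting depth, the search
can be carried out inside \APPL{}, by steps whose order does not matter.

\paragraph{Future Work.}
We have not implemented the procedures, and the constants in the exponents are
large. The derivations we construct are within a quasi-polynomial of the minimum,
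and need not be minimal. On the theoretical side, the terms $wd$ and $\log S$ of
Theorem~\ref{th:main} are necessary, but we do not know whether the product
$w\log S$ is.

\section*{Disclosure of Use of AI in Research}
This paper was written by an AI system. Its proofs have not been mechanically checked.

\appendix

\section{Proofs for Section~\ref{sec:search}}

\begin{proof}[Proof of Lemma~\ref{le:core}]
We use induction on $k$, and then on $r$. A shaving step strictly decreases the
current element, so shaving ends in a stable element. Suppose that the step
$c\mapsto c\cap a'$ is justified by $\sem{r}_{k-1}(c\cap a)\subseteq g$, and let
$c'\subseteq c$ be stable. By monotonicity $\sem{r}_{k-1}(c'\cap a)\subseteq g$,
and hence $c'\subseteq a'$. Thus every stable element below $h$ stays below the
current one. The final element is therefore the greatest stable element below $h$,
and it is monotone in $h$.

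The map $U_k(r)$ is built from maps that are monotone by induction. In the loop
case, $\lfp\psi$ and each $x_i$ are monotone in $h$. It follows that $\sem{r}_k$ is
monotone. Since cores lie below $h$, every $g\supseteq U_k(r)h$ occurs in the
intersection defining $\sem{r}_kh$. This gives the first inclusion. The second holds
by definition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cost}]
We build derivations along with the values. At level $-1$ we use (meet) without
premises. The first three equations for $U_k$ correspond to (basic), (seq) and
(choice), followed by (meet) with the result of level $k-1$. For a loop, the element
$\lfp\psi$ contains both $h$ and $\sem{r}_k(\lfp\psi)$. So (cons), (inv-fix) and
(meet) give $\tr{h}{\fix{r}}{x_0}$, and (narrow) leads from $x_i$ to $x_{i+1}$.

Now let $g$ occur in the intersection defining $\sem{r}_kh$. By (cons) we have
$\tr{\core_k(r,g,h)}{r}{g}$. We traverse the shaving steps backwards. For a step
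$c\mapsto c\cap a'$, we already have $\tr{c\cap a'}{r}{g}$, and level $k-1$ supplies
$\tr{c\cap a}{r}{g}$. Then (split) gives $\tr{c}{r}{g}$. A final (meet) combines the
constraints $g$.

For each $g$, shaving takes at most $N$ steps, and finding a step takes at most
$N^2$ calls to $\sem{\cdot}$. The pass visits at most $N$ subcommands, once each,
and makes $O(N)$ calls to $\sem{\cdot}$ for each. So one evaluation of $\sem{r}_k$
does polynomial work and makes $O(N^4)$ direct calls to maps $\sem{r'}_{k'}$. In each
call, either $k'=k-1$ and $\delta(r')\le\delta(r)$, or $k'=k$ and
$\delta(r')<\delta(r)$. The recursion has depth at most $k+\delta(r)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dominate}]
The \emph{weight} of a split derivation is its number of splits plus one. At a
(split) node, the weight is the sum of the weights of the two branches. We use
induction on $k$, the case $k=-1$ being vacuous, and then on $r$. Put
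$\theta=(3/2)^k$, and call a derivation \emph{light} if its weight is less than
$\theta$. For a split derivation of any triple $\tr{h'}{r'}{t'}$, the two induction
hypotheses say:
\begin{itemize}
\item[(H1)] if it is light, then $\sem{r'}_{k-1}h'\subseteq t'$;
\item[(H2)] if its weight is less than $3\theta/2$ and $r'$ is a proper subcommand
 of $r$, then $\sem{r'}_kh'\subseteq t'$.
\end{itemize}
Fix $g\in G(t)$ and let $c=\core_k(r,g,h)$. It suffices to prove
$U_k(r)c\subseteq g$. By (cons), the triple $\tr{c}{r}{g}$ has a split derivation of
weight less than $3\theta/2$. Let $\pi$ be one of least weight.

The \emph{trunk} of $\pi$ is the least set of nodes that contains the root, all
premises of its (cons), (meet) and (choice) nodes, and the first premise of its (seq)
and (narrow) nodes. Write $\tr{h_\nu}{r_\nu}{t_\nu}$ for the triple at a node $\nu$.
By inspection of these rules, $c\subseteq h_\nu$ for all $\nu$ in the trunk.

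\smallskip\noindent\emph{Pruning.}
Let $\nu$ be a (split) node of the trunk, on $(a,a')$. Intersect with $a$ all
preconditions on the path from the root to $\nu$, and replace $\nu$ by its branch for
$a$. The (cons), (meet) and (seq) nodes of the path remain correct. So do the
(narrow) nodes, whose side condition is preserved when the precondition shrinks. At a
(choice) node we adapt the other premise by (cons). We obtain a split derivation of
$\tr{c\cap a}{r}{g}$. Its weight is that of $\pi$ minus that of the branch for $a'$.
The same construction applies with $a$ and $a'$ exchanged.

\smallskip\noindent\emph{Every (split) node of the trunk heads a light subderivation.}
Suppose that $\nu$ does not. Then one branch, say the one for $a'$, has weight at
least $\theta/2$. Pruning it gives a light derivation of $\tr{c\cap a}{r}{g}$. By
(H1), $\sem{r}_{k-1}(c\cap a)\subseteq g$, and stability gives $c\subseteq a'$.
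Pruning the other branch instead now gives a derivation of $\tr{c}{r}{g}$ of smaller
weight than $\pi$. This is a contradiction.

\smallskip\noindent\emph{For every $\nu$ in the trunk, $U_k(r_\nu)c\subseteq t_\nu$.}
We proceed from the leaves of the trunk to the root.
\begin{itemize}
\item (split): by lightness, (H1) and monotonicity,
 $U_k(r_\nu)c\subseteq\sem{r_\nu}_{k-1}h_\nu\subseteq t_\nu$.
\item (basic): we have $e^\sharp(c)\subseteq e^\sharp(h_\nu)\subseteq t_\nu$, and
 $t_\nu\in\LL$.
\item (cons), (meet), (choice): the claim follows from the claim for the premises and
 the side condition on $t_\nu$.
\item (seq), with intermediate assertion $t'$: the first premise gives
 $U_k(r_1)c\subseteq t'$, and (H2) gives $\sem{r_2}_kt'\subseteq t_\nu$.
\item (inv-fix), with body $r'$: by (H2),
 $\psi(t_\nu)=c\sqcup\sem{r'}_kt_\nu\subseteq t_\nu$. Hence $\lfp\psi\subseteq t_\nu$.
\item (narrow), with body $r'$: let $x=U_k(r_\nu)c$. The first premise gives
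 $x\subseteq t'$. Since $x$ is the limit of the decreasing sequence, (H2) gives
 $x\subseteq\psi(x)\subseteq c\sqcup\sem{r'}_kt'\subseteq h_\nu\sqcup t''$. The side
 condition yields $x\subseteq t_\nu$.
\end{itemize}
At the root we obtain $U_k(r)c\subseteq g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:search}]
Theorem~\ref{th:dominate} gives $k\le\lfloor\log_{3/2}(s+1)\rfloor$.
Proposition~\ref{pr:cost} bounds the time needed for the levels $0,\dots,k$, and
hence the size of the derivation found.
\end{proof}

\section{Proofs for Section~\ref{sec:beyond}}

\begin{proof}[Proof of Lemma~\ref{le:embed}]
Consider a maximal chain of (cons) and (narrow) steps from an (inv-fix) with
invariant $I$ to a triple $\tr{h}{\fix{r}}{t}$. Let its (narrow) steps have
preconditions $h_j$ and second premises $\tr{t'_j}{r}{t''_j}$. Put
$J=I\cap\bigcap_j(h_j\sqcup t''_j)$. Then $h\subseteq J$. By induction along the
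chain, $J$ is contained in all its postconditions, including $t$ and each $t'_j$.
Applying (meet) to $\tr{I}{r}{I}$ and the second premises gives $\tr{J}{r}{J}$. So
the chain can be replaced by (meet), (inv-fix) and (cons), without copying any
subderivation.

A (meet) with many premises becomes a chain of binary ones, since $\LL$ is closed
under intersection. A (join) with at most $w$ premises becomes a chain of binary ones
with preconditions $h_1\cup\dots\cup h_i$ and the final postcondition throughout.
Finally, (choice) is a case of (branch).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1) and (2)]
There are at most $N^w$ clauses. A call of $\Refute$ makes at most $N^2+1$ calls at
the next lower level. Through $\Inv$, it also makes $N^{O(w)}$ calls at the same
level and at smaller loop depth. Its remaining work is $N^{O(w)}$. A branch of the
recursion has at most $k$ steps of the first kind and $d$ of the second, which
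gives~(1).

For (2), we show by induction on loop depth, and then on $k$, that a true answer of
$\Refute_k(r,\Gamma,\rho)$ excludes every run that agrees with $\rho$ and satisfies
$\Gamma$ initially. By induction, the clauses returned by $\Inv_k(u,h)$ hold on $h$
and are jointly preserved by $u$. So they hold after $\fix{u}$ from $h$. An agreeing
run visits all reached points, and hence each of (C0)--(C4) excludes it. If the probe
of $g$ at $p$ succeeds, every agreeing run visits $p$ with a state in $g$. Thus
step~3 loses no run, and the induction hypothesis applies to step~4. Acceptance
therefore means that no run from $h$ ends outside a constraint $g\in G(t)$.
\end{proof}

We prepare the proof of (3). Fix $r$ and $\Gamma$. An \emph{extension} of a record is
obtained by enlarging its sets. A record is \emph{$k$-refutable} if $\Refute_{k'}$
returns true on all its extensions, for all $k'\ge k$. Conditions (C0)--(C3) persist
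under extension, so a record satisfying one of them is $0$-refutable.

A record \emph{affirms} $h\in\LL$ at $p$ if $P_p\ne\varnothing$ and $h_p\subseteq h$.
It \emph{denies} $h$ at $p$ if $h\subseteq g$ for some $g\in Q_p$. It \emph{decides}
$h$ at $p$ if it does either. An assertion $A$ is affirmed if some disjunct is, and
denied if all disjuncts are. These properties persist under extension. Affirming $A$
at $p$ implies $h_p\subseteq A$, and denying it implies $A\subseteq\bigcup Q_p$. In
particular, doing both implies (C1).

\begin{lemma}[One level per element]\label{le:query}
Fix $j$ pairs, each consisting of an element of $\LL$ and a point. If every extension
of $\rho$ that decides all of them is $k$-refutable, then $\rho$ is $(k+j)$-refutable.
\end{lemma}

\begin{proof}
By induction on $j$ it suffices to treat one pair $(h,p)$. Run $\Refute_{k'}$, with
$k'\ge k+1$, on an extension of $\rho$, and suppose that step~1 does not already
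return true. For each $g\in G(h)$, the record that probes $g$ at $p$ denies $h$, so
the probe succeeds. After step~3 we have $G(h)\subseteq P_p$. As $\Sigma\in G(h)$,
the current record affirms $h$ at $p$, and step~4 returns true.
\end{proof}

Let $\pi$ be an \APPLw{} derivation for the command $r$. Its \emph{outer tree} is
obtained by deleting the subderivations of the premises of (inv-fix) nodes. In this
tree, an (inv-fix) node has as \emph{weight} the size of its subderivation in $\pi$.
All other nodes have weight $1$. The total weight is the size of $\pi$.

We assign points $(p,q)$ to each node of the outer tree, so that its command is the
list of items $p,\nx(p),\dots,\nx^{j-1}(p)$ and $q=\nx^j(p)$, for some $j\ge1$. The
root receives $(\pin,\pout)$. The premises of (join) and (meet) inherit $(p,q)$.
Those of (seq) receive $(p,p')$ and $(p',q)$, where $p'$ is the point at which the
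list is cut. Those of (branch) receive $(p_1,q)$ and $(p_2,q)$, where $p_1,p_2$ start
the branches of the choice $p$.

A node $\tr{A}{r'}{B}$ at $(p,q)$ \emph{fails} in a record if $A$ is affirmed at $p$
and $B$ is denied at $q$. It \emph{passes} if $A$ is denied at $p$ or $B$ is affirmed
at $q$. Once its at most $2w$ disjuncts are decided at their points, it fails or
passes.

\begin{lemma}[Local contradiction]\label{le:local}
If a node other than (inv-fix) fails and all its premises pass, then one of
(C1)--(C3) holds at a reached point.
\end{lemma}

\begin{proof}
Let the node be $\tr{A}{r'}{B}$ at $(p,q)$. Both points are reached, $h_p$ is
contained in a disjunct $h$ of $A$, and $B\subseteq\bigcup Q_q$. Write $A_i,B_i$ for
the assertions of the premises.
\begin{itemize}
\item (basic): we have $q=\nx(p)$ and $e^\sharp(h_p)\subseteq e^\sharp(h)\subseteq B$.
 This gives (C2).
\item (seq): if $A$ is denied at $p$ or $B$ is affirmed at $q$, then (C1) holds.
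 Otherwise the intermediate assertion is both affirmed and denied at $p'$, and (C1)
 holds there.
\item (join): if some $B_i$ is affirmed at $q$, then $h_q\subseteq B$ and (C1) holds
 at $q$. Otherwise all $A_i$ are denied at $p$, so
 $h_p\subseteq\bigcup_iA_i\subseteq\bigcup Q_p$.
\item (meet): if some $A_i$ is denied at $p$, then (C1) holds at $p$. Otherwise all
 $B_i$ are affirmed at $q$, so $h_q\subseteq\bigcap_iB_i\subseteq\bigcup Q_q$.
\item (branch): if some $B_i$ is affirmed at $q$, then (C1) holds at $q$. Otherwise
 $A$ is denied at both $p_1$ and $p_2$, which gives (C3).\qedhere
\end{itemize}
\end{proof}

A \emph{region} for a record is a non-empty connected set $R$ of nodes of the outer
tree with two properties. Its root, the node of $R$ closest to the conclusion of
$\pi$, fails. Every node of the outer tree that is outside $R$ and is a premise of a
node of $R$ passes.

\begin{lemma}[Weighted search]\label{le:search}
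Let $r$ have loop depth at most $d$. For all $\Gamma$ and $\pi$, a record that has a
region of weight at most $W$ is $\kappa(W,d)$-refutable.
\end{lemma}

\begin{proof}
We use induction on $d$, and then on $W$. Let $R$ be the region. For $\mu\in R$, let
$R_\mu$ be the part of $R$ in the subderivation of $\mu$. Choose $\mu$ farthest from
the root such that $R_\mu$ has more than half the weight of $R$. Then
$R\setminus R_\mu$ has weight at most $W/2$, and so has $R_{\mu'}$ for each premise
$\mu'\in R$ of $\mu$.

The node $\mu$ and its premises in the outer tree have at most $6w$ disjuncts
altogether. Let $\rho$ be any extension of the given record that decides them at
their points. By Lemma~\ref{le:query}, it suffices to show that $\rho$ is
$(\kappa(W,d)-6w)$-refutable. If some node both fails and passes, (C1) holds and we
are done. Otherwise there are four cases.

\smallskip\noindent\emph{Case 1: a premise $\mu'$ of $\mu$ in the outer tree fails.}
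It does not pass, so it belongs to $R$, and $R_{\mu'}$ is a region. Then $W\ge2$, and
by induction $\rho$ is refutable at level $\kappa(\lfloor W/2\rfloor,d)=\kappa(W,d)-6w$.

\smallskip\noindent\emph{Case 2: $\mu$ passes.}
Then $\mu$ is not the root of $R$, and $R\setminus R_\mu$ is a region. We conclude as
in Case~1.

\smallskip\noindent\emph{Case 3: $\mu$ fails, is not (inv-fix), and its premises pass.}
By Lemma~\ref{le:local}, $\rho$ is $0$-refutable.

\smallskip\noindent\emph{Case 4: $\mu$ fails and is (inv-fix).}
Then $\mu$ is $\tr{I}{\fix{u}}{I}$ at $(p,\nx(p))$. The body $u$ has loop depth at
most $d-1$, and $\tr{I}{u}{I}$ has a derivation $\pi'$ of size less than $W$. Let
$\Gamma_I$ consist of the clauses $C$ such that each disjunct of $I$ is contained in
a member of $C$. If a record denies $I$ at a point $q$, then $Q_q$ includes a clause
of $\Gamma_I$, obtained by choosing one constraint for each disjunct.

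Put $k_0=\kappa(W,d-1)+w=\kappa(W,d)-6w$. We claim that
\begin{equation}\label{eq:inv}
 \Gamma_I\subseteq\Inv_k(u,h)\qquad\text{for all }k\ge k_0\text{ and all }h\in\LL\text{ with }h\subseteq I .
\end{equation}
The initial set of clauses includes $\Gamma_I$. Suppose that the current set $\Gamma'$
does, and let $C\in\Gamma_I$. The record $\{Q_{\pout}=C\}$ for $u$ denies $I$ at
$\pout$. Consider an extension that decides all disjuncts of $I$ at $\pin$. If it
denies $I$ there, then (C0) holds for $\Gamma'$. Otherwise it affirms $I$ there. Then
the root of $\pi'$ fails, and the whole outer tree of $\pi'$ is a region. By induction
on $d$, the extension is $\kappa(W,d-1)$-refutable. By Lemma~\ref{le:query}, the record
$\{Q_{\pout}=C\}$ is $k_0$-refutable, so $C$ is not deleted. This proves~\eqref{eq:inv}.

Every extension of $\rho$ affirms $I$ at $p$ and denies it at $\nx(p)$.
By~\eqref{eq:inv}, it satisfies (C4) at every level $k\ge k_0$. Hence $\rho$ is
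$k_0$-refutable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
Each record used by $\Verify$ affirms $h$ at $\pin$ and denies $t$ at $\pout$. So the
whole outer tree is a region of weight $S$, and Lemma~\ref{le:search} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:binary}]
The inputs $h$ and $t$ are now given by lists of $O(|\Lambda|)$ constraints that
contain $\Sigma$. These lists replace $G(h)$ and $G(t)$ in $\Verify$. Clauses are
restricted to subsets of $T$. In step~3, at each point $p$, we first probe all members
of $T$ as before. Then, for each $\ell\in\Lambda$, we probe $\{\ell\le M\}$. If this
succeeds, binary search with the record held fixed finds $c$ such that the probe of
$\{\ell\le c\}$ succeeds, and either $c=-M$ or the probe of $\{\ell\le c-1\}$ fails.
We add $\{\ell\le c\}$ to $P_p$. Only successful probes change the record, so
soundness is unaffected. Step~3 makes $O(|r|(|T|+(b+1)|\Lambda|))$ calls, and the time
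bound follows as before.

For completeness, we change one definition. An intersection $h$ of members of $T$ is
now denied at $p$ only if $h\subseteq g$ for some $g\in Q_p\cap T$. For such $h$,
Lemma~\ref{le:query} follows from the probes of $T$. For any other $h$, suppose that
$h\subseteq\{\ell\le c^*\}$ with $|c^*|\le M$. Under the hypothesis of that lemma, all
probes with $c\ge c^*$ succeed. So binary search returns some $c\le c^*$, and again $h$
is affirmed after step~3.

Lemma~\ref{le:local} is unchanged. So is Lemma~\ref{le:search}, because denying a loop
invariant now exhibits a clause inside $T$. Finally, we spend one more level to decide
$t$ at $\pout$ in the new sense. If $t$ is affirmed, (C1) holds. If it is denied, the
root fails.
\end{proof}

\section{Proofs for Section~\ref{sec:lower}}

\begin{proof}[Proof of Theorem~\ref{th:lb-splits}]
Let $\Sigma=\{0,1\}^{m^2}$, with the constraints $\{x_i=0\}$ and $\{x_i=1\}$. The
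elements of $\LL$ are $\varnothing$ and the subcubes. The triple is
$\tr{\Sigma}{e}{\varnothing}$. All transformers below map $\varnothing$ to itself.

Let $F(h)=\varnothing$ if $h$ fixes more than $m$ variables, and $F(h)=h$ otherwise.
For a set $V$ of $k$ variables, let $F_V(h)=\varnothing$ if $h$ fixes all of $V$, and
$F_V(h)=F(h)$ otherwise. These maps are monotone, and sound for $R_e=\varnothing$. For
$F_V$, splitting on all variables of $V$ gives a derivation of the stated size.

Suppose that a verifier accepts every $F_V$ with fewer than $m^k$ queries. Run it on
$F$, allowing at most $m^k-1$ queries. A queried cube on which $F$ and $F_V$ differ
fixes at most $m$ variables, including those of $V$. So each query distinguishes $F$
from $F_V$ for at most $\binom{m}{k}$ sets $V$. Since
$\binom{m^2}{k}\ge m^k\binom{m}{k}$, some $F_V$ gives the same answers throughout. The
verifier therefore accepts $F$ within this bound.

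The queried cubes that fix more than $m$ variables cover a fraction of $\Sigma$ smaller
than $m^k2^{-m}\le1$. Choose a state $\sigma$ outside them. Put $F'(h)=h$ if
$\sigma\in h$, and $F'(h)=F(h)$ otherwise. This map is monotone, is sound for
$R_e=\{(\sigma,\sigma)\}$, and agrees with $F$ on all queried cubes. So the verifier
accepts an invalid triple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lb-loops}]
Let $m=wd$ and $\Sigma=\{0,\dots,n\}^m$, with all bounds on single variables as
constraints. Divide the variables into blocks $X_1,\dots,X_d$ of $w$ variables each.
For a variable $x$, let $\mathsf{inc}_x$ be the following elementary command. It
requires that $x<n$ and that all later variables of its block equal $n$. It then
increments $x$ and resets those later variables to $0$. The sum $\mathsf{inc}_j$ of
these commands over $X_j$ computes the lexicographic successor of $X_j$. Define
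\[
 q_{d+1}\triangleq\mathsf{test},\qquad
 q_j\triangleq(X_j:=\bar0);\ \fix{q_{j+1};\mathsf{inc}_j};\ (X_j=\bar n?),
\]
where $\bar0$ and $\bar n$ are constant tuples. The elementary commands outside
$\mathsf{test}$ map boxes to boxes, and we give them their exact transformers.

The command $\mathsf{test}$ is a sum of guards, chosen below. It blocks exactly on a
set $Z\subseteq\{0,\dots,n-1\}^m$. Its transformers satisfy $e^\sharp(h)\subseteq h$,
and $e^\sharp(\{a\})=\varnothing$ for $a\in Z$. The triple is
$\tr{\Sigma}{q_1}{\varnothing}$. If $Z=\varnothing$, every loop can count up to
$\bar n$, so the triple is invalid.

Suppose that $a=(a_1,\dots,a_d)\in Z$, written by blocks. Put $H_0=\Sigma$ and
\[
 H_j=H_{j-1}\cap\{X_j=a_j\},\qquad
 B_j=H_{j-1}\cap\{X_j<_{\mathrm{lex}}a_j\},\qquad I_j=B_j\cup H_j .
\]
The set $B_j$ is a union of $w$ boxes, according to the first position where $X_j$
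differs from $a_j$. So is $I_j$, since the last of these boxes and $H_j$ together form
a box.

We derive $\tr{H_{j-1}}{q_j}{\varnothing}$ by downward induction on $j$. For $j=d+1$
this follows from $H_d=\{a\}$. Let $j\le d$. The command $q_{j+1}$ does not assign to
$X_1,\dots,X_j$. Hence $\tr{B_j}{q_{j+1}}{B_j}$ has a derivation of size $O(|q_1|)$
that uses $B_j$ as its only assertion. Joining it with $\tr{H_j}{q_{j+1}}{\varnothing}$
gives $\tr{I_j}{q_{j+1}}{B_j}$. The successor of a tuple smaller than $a_j$ is at most
$a_j$, so $\tr{B_j}{\mathsf{inc}_j}{I_j}$ is derivable. Thus $I_j$ is a loop invariant.
It holds after $X_j:=\bar0$ from $H_{j-1}$, and it excludes $X_j=\bar n$. This completes
the step.

The total size is $O(d\,|q_1|)$, and $|q_1|=O(m^2)$ in all cases below. For $w=1$, the
one (join) of step $j$ is a (split) on $(\{X_j\le a_j-1\},\{X_j\ge a_j\})$. Also
$\delta(q_j)=\max\{\delta(q_{j+1}),1\}+2$, so $\delta(q_1)=2d+1$.

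(1) Let $\mathsf{test}$ be one elementary command. For $Z=\varnothing$ its transformer
is the identity. For $Z=\{a\}$ it differs from the identity only in mapping $\{a\}$ to
$\varnothing$. Run the verifier on $Z=\varnothing$, allowing at most $n^m-1$ queries. It
cannot accept. Some $\{a\}$ is not queried, and the run on $Z=\{a\}$ is identical up to
that bound.

(2) Let $E$ be a simple graph on $\{0,\dots,n-1\}$ and $m\ge2$. Let $\mathsf{test}$ be
the sum, over $i<i'$, of the guards ``$x_i$ and $x_{i'}$ are not adjacent in $E$''. The
value $n$ is adjacent to nothing. Each guard involves two variables, so its best
transformer is computable in polynomial time. Now $Z\ne\varnothing$ exactly when $E$ has
a clique of size $m$, and $N=O(mn+m^2)$. We may choose any factorisation $m=wd$. The
claims follow because Clique is NP-hard and, under ETH, has no $f(m)\,n^{o(m)}$
algorithm~\cite{CHKX06}.

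(3) Let $w=d=1$ and $n=2^b$, and let $\varphi$ be a CNF in $b$ variables. Let $Z$ consist
of the numbers below $n$ whose bits satisfy $\varphi$. The transformer of the single
guard $\mathsf{test}$ maps $\{a\}$ to $\varnothing$ for $a\in Z$, and is the identity
elsewhere. It is computable in polynomial time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:bracket}]
We use variables $c_1,\dots,c_n,x,y,z$ with values in $\{0,1\}$, where the $c_j$ are the
variables of $\varphi$. Let $p_{n+1}$ be $z:=0$, followed by $z:=z\vee\neg K$ for each
clause $K$ of $\varphi$. For $j\le n$ define
\[
 u_j\triangleq p_{j+1};\ x:=z\wedge c_j;\ y:=z\wedge\neg c_j,\qquad
 p_j\triangleq\bigl((c_j:=0+c_j:=1);(u_j)\bigr);\ z:=x\wedge y .
\]
The triple is $\tr{\Sigma}{p_1}{z=0}$.

Suppose that $a$ satisfies $\varphi$, and let $H_j=\{c_1=a_1,\dots,c_j=a_j\}$. We derive
$\tr{H_{j-1}}{p_j}{z=0}$ by downward induction. For $j=n+1$ no split is needed. For
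$j\le n$, let $t$ be $\{x=0\}$ if $a_j=1$, and $\{y=0\}$ otherwise. The choice preserves
$H_{j-1}$. We derive $\tr{H_{j-1}}{u_j}{t}$ by a split on $c_j$. In the branch $c_j=a_j$,
the induction hypothesis gives $z=0$, and hence $x=y=0$. In the other branch, we carry
the value of $c_j$ through $p_{j+1}$ without splitting, and the two assignments establish
$t$. The last assignment then gives $z=0$. There are $n$ splits in total.

Suppose that $\varphi$ is unsatisfiable. We use the soundness theorem of~\cite{BBRR26}
for intervals with the basis of singletons. For loop-free commands, define boxes by
$\bsem{e}\sigma=\alpha(R_e(\{\sigma\}))$,
\[
 \bsem{r_1+r_2}\sigma=\bsem{r_1}\sigma\sqcup\bsem{r_2}\sigma,\qquad
 \bsem{r_1;r_2}\sigma=\textstyle\bigsqcup\{\bsem{r_2}\tau\mid\tau\in\bsem{r_1}\sigma\}.
\]
The theorem states that a derivable triple $\tr{h}{r}{t}$ satisfies
$\bsem{r}\sigma\subseteq t$ for all $\sigma\in h$.

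We show by downward induction that, for every $\sigma$, the box $\bsem{p_j}\sigma$
contains a state with $z=1$ that agrees with $\sigma$ on $c_1,\dots,c_{j-1}$. For $j=n+1$
this holds because $\sigma$ falsifies a clause. For $j\le n$, apply the induction
hypothesis after each of the two choices of $c_j$. The box obtained after $u_j$ then
contains a state with $x=1$ and a state with $y=1$, both agreeing with $\sigma$ on
$c_1,\dots,c_{j-1}$. Being a box, it contains such a state with $x=y=1$, and the last
assignment sets $z=1$. For $j=1$, this shows that the triple is not derivable.
\end{proof}

\end{document}
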